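# Weihrauch reducibility and intuitionistic implication: exact characterizations from ω to ε₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuyper claimed that an implication between two problems is provable in $\mathrm{EL}_0+\mathrm{MP}$ exactly when $\mathrm{RCA}_0$ proves a Weihrauch reduction to a finite composition. Uftring refuted this. We characterize each side of the claimed equivalence, for problems of arbitrary logical complexity. We then determine the effect of induction: at every level, provable implications correspond exactly to reductions whose oracle calls are counted down by an ordinal. The bounds are $\omega,\omega^\omega,\omega^{\omega^\omega},\dots$, and $\varepsilon_0$ for full induction. All are optimal.

## 1. Introduction

$\mathrm{EL}_0$ is the intuitionistic theory of numbers and functions with quantifier-free induction and quantifier-free choice [5]. We use full intuitionistic logic, with $\vee$ primitive. The classical version of $\mathrm{EL}_0$ is $\mathrm{RCA}_0$. Adding full induction gives $\mathrm{EL}$ and $\mathrm{RCA}$. MP is Markov's principle for quantifier-free formulas.

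A formula is *negative* if it contains neither $\vee$ nor $\exists$. We write $A^N$ for the Gödel–Gentzen translation, leaving atoms unchanged. Over $\mathrm{EL}_0$ it is equivalent to the Kuroda translation used in [13].

A *problem* $P$ is a sentence $\forall\alpha(\xi_P(\alpha)\to\exists\beta\,\psi_P(\alpha,\beta))$, where $\xi_P$ and $\psi_P$ are arbitrary formulas. Put
$$P':\equiv\ \forall\alpha\bigl(\xi_P^N(\alpha)\to\exists\beta\,\psi_P^N(\alpha,\beta)\bigr).$$

### 1.1 Previous results

Kuyper's main theorem [13, Theorem 6.4] asserts, for arithmetical $\xi$ and $\psi$:

> **(K)** $\mathrm{EL}_0+\mathrm{MP}\vdash Q'\to P'$ if and only if, for some $n$ and some indices, $\mathrm{RCA}_0$ proves that $P$ Weihrauch-reduces to the composition of $n$ copies of $Q$.

Uftring [14] showed that "only if" is false. He also refuted Kuyper's affine characterization of one-query reducibility, and pointed out that Kuyper's omission of $\vee$ weakens the logic.

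Here is a version of his counterexample. Let $G(x)$ say that $x$ is not a proof of a contradiction in $\mathrm{RCA}_0$. Let every function be an instance of $P$ and of $Q$, and put $\psi_Q\equiv G(\alpha(0))$ and $\psi_P\equiv\forall x\,G(x)$. Then $Q'\to P'$ is trivial. But a provable reduction, run on zero functions, would derive $\forall x\,G(x)$ from finitely many numerical instances.

The best positive results we know are the following.

* Uftring [14] characterizes one-query reducibility, provable in theories containing $\mathrm{E\text{-}PA}^\omega+\mathrm{QF\text{-}AC}^{0,0}$, using linear logic with an extra predicate.
* Hirst and Mummert [10] and Fujiwara [7] relate one-query reductions to special forms of intuitionistic proof in finite-type arithmetic, for restricted classes of problems.
* Dzhafarov, Hirschfeldt and Reitzes [6], extending [9], characterize classical provability of $Q\to P$ by reduction games of bounded length. They also study computable strategies over $\mathrm{RCA}_0$ and over $\mathrm{RCA}_0+Q$, and leave the connection with intuitionistic logic to future work.
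* Bauer [3], Kihara [12], and Ahman and Bauer [1] give semantic correspondences in realizability toposes.

None of these characterizes either side of (K).

### 1.2 Definitions

**Induction levels.** Negative formulas have level $0$. For other formulas put
$$\ell(A\wedge B)=\ell(A\vee B)=\max(\ell A,\ell B),\qquad \ell(\exists vA)=\ell A,$$
$$\ell(A\to B)=\max(\ell A+1,\ell B),\qquad \ell(\forall vA)=\max(1,\ell A).$$
For $0\le k\le\infty$, let $\mathrm{EL}_k$ be $\mathrm{EL}_0$ plus induction for formulas of level $<k$. Thus $\mathrm{EL}_\infty=\mathrm{EL}$. For every $k\ge1$, the classical version of $\mathrm{EL}_k$ is $\mathrm{RCA}$.

For a classical theory $T\supseteq\mathrm{EL}_k$ in the same language, define the intuitionistic theory
$$H_k(T)=\mathrm{EL}_k+\mathrm{MP}+\{A^N:A\in T\}.$$
If $T$ is just classical $\mathrm{EL}_k$, this is $\mathrm{EL}_k+\mathrm{MP}$.

**Ordinals.** Put $\kappa_0=\omega$, $\kappa_{k+1}=\omega^{\kappa_k}$ and $\kappa_\infty=\varepsilon_0$. We use the standard notation system $\prec$ for $\varepsilon_0$, coded so that every number is a notation.

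**Reductions with a clock.** A *history* is a finite sequence $h=(\alpha,\beta_1,\dots,\beta_m)$, coded as one function. The output of a Turing functional $\Phi_e$ on $h$ is read as a triple consisting of a flag ("query" or "answer"), an ordinal notation (the *clock*), and a function $\gamma$.

The history is *legal* if $\xi_P(\alpha)$ holds and, for each $j<m$, the output $\Phi_e(\alpha,\beta_1,\dots,\beta_j)$ is total and is a query $\gamma$ with $\psi_Q(\gamma,\beta_{j+1})$.

The sentence $\mathrm{Red}_\theta(e)$ says that, for every legal $h$:

1. $\Phi_e(h)$ is total;
2. if it is a query $\gamma$ then $\xi_Q(\gamma)$, and if it is an answer $\gamma$ then $\psi_P(\alpha,\gamma)$;
3. its clock is $\preceq\theta$ and, if $m>0$, is smaller than the clock at the preceding history.

We write $T\vdash P\le_\theta Q$ if $T\vdash\mathrm{Red}_\theta(e)$ for some standard $e$.

For finite $n$, the relation $P\le_nQ$ means that at most $n$ successive queries suffice. If $Q$ has a provably computable instance, we can pad with dummy queries. In that case it is exactly Kuyper's reducibility to the composition of $n$ copies.

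### 1.3 New results

**Theorem A.** *Let $0\le k\le\infty$ and let $T\supseteq\mathrm{EL}_k$ be classical. For all problems $P,Q$,*
$$H_k(T)\vdash Q'\to P'\quad\iff\quad T+Q\vdash P\le_\theta Q\ \text{ for some }\theta<\kappa_k .$$

In particular:

* $\mathrm{EL}_0+\mathrm{MP}\vdash Q'\to P'$ iff $\mathrm{RCA}_0+Q\vdash P\le_nQ$ for some finite $n$.
* $\mathrm{EL}+\mathrm{MP}\vdash Q'\to P'$ iff $\mathrm{RCA}+Q\vdash P\le_\theta Q$ for some $\theta<\varepsilon_0$.

The idea of adding $Q$ to the verifying theory comes from the discussion of Kuyper's theorem in [6, 14]. We know of no earlier proof of the equivalence, even for $k=0$.

Kuyper's introduction states his theorem as the existence of *some* computable, classically equivalent translation that turns provable reducibility into implication. We construct one, with no $Q$ in the verifying theory.

For $j=1,2$, let $K_j(x,\gamma)$ be the negative translation of a diagonal universal $\Sigma^0_j$ formula. Thus for each $\Sigma^0_j$ formula $F(x,\gamma)$ there is a numeral $d$ with
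$$\mathrm{RCA}_0\vdash\forall\gamma\,(K_j(d,\gamma)\leftrightarrow F(d,\gamma)).\tag{1}$$
Put
$$Z_j:\equiv\forall\gamma\forall x\,(K_j(x,\gamma)\vee\neg K_j(x,\gamma)),\qquad \Omega:\equiv Z_1\wedge\neg Z_2,$$
$$P^\sharp:\equiv\forall\alpha\Bigl(\xi_P^N(\alpha)\wedge\forall\beta\bigl(\psi_P^N(\alpha,\beta)\to\Omega\bigr)\to\Omega\Bigr).$$
Classical logic refutes $\Omega$, so $P^\sharp$ is classically equivalent to $P$.

**Theorem B.** *For every classical $T\supseteq\mathrm{RCA}_0$ and all problems $P,Q$,*
$$H_0(T)\vdash Q^\sharp\to P^\sharp\quad\iff\quad T\vdash P\le_nQ\ \text{ for some }n<\omega.$$

Finally, let $\mathrm{LPO}$ be the problem $\forall\alpha\exists\beta\,(\beta(0)=0\leftrightarrow\forall n\,\alpha(n)=0)$. For $1\le\lambda\le\varepsilon_0$, let $\mathrm{MIN}_\lambda$ be
$$\forall\alpha\bigl(\forall n\,\alpha(n)\prec\lambda\to\exists\beta\,\forall n\ \alpha(\beta(0))\preceq\alpha(n)\bigr),$$
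with a trivial premise when $\lambda=\varepsilon_0$. Both problems are unchanged by $P\mapsto P'$.

**Theorem C.** *Let $T\supseteq\mathrm{EL}_k$ be true in the standard model. Then*
$$H_k(T)\vdash\mathrm{LPO}\to\mathrm{MIN}_\lambda\quad\iff\quad\lambda<2^{\kappa_k}.$$
*Moreover, no $\kappa_k$ in Theorem A can be replaced by a smaller ordinal.*

The threshold $2^{\kappa_k}$ is $\omega$ for $k=0$, is $\kappa_{k+1}$ for $1\le k<\infty$, and is $\varepsilon_0$ for $k=\infty$. It is the same even when $T$ contains every true sentence.

**Sources of the methods.** Section 3 combines Kuyper's use of negative translation with Gentzen's well-ordering proof [8]. The forcing in Section 4 is in the style of Coquand and Hofmann [4]. The shape of $P^\sharp$ comes from the impredicative definition of oracle modalities (see [1]); the point of Theorem B is that one fixed sentence can replace the quantifier over propositions. Ordinal bounds for computation trees of System T terms go back to Howard [11]; see also Xiao and Sun [15]. We need computable and provably decreasing ranks, and obtain them from Avigad's formulation of ordinal analysis [2].

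## 2. Preliminaries

**Lemma 1.** *Over intuitionistic predicate logic, $H_k(T)$ is axiomatized by:*

* **(Neg)** *the negative sentences provable in $T$;*
* **(Dec)** $\forall x\,(x=0\vee x\ne0)$;
* **(Ch)** $\forall x\neg\forall y\neg B(x,y)\to\exists\gamma\forall x\,B(x,\gamma(x))$, *for negative quantifier-free $B$ with parameters;*
* **(Ind)** *induction for formulas of level $<k$.*

*Proof.* These hold in $H_k(T)$, by the negative translation theorem, decidability of equality, MP and choice.

Conversely, (Neg) contains the equality, successor and defining axioms. Together with (Dec), it makes atoms decidable, so each quantifier-free $B$ is equivalent to $B^N$. Quantifier-free induction now follows from (Neg), and choice follows from (Ch). MP is (Ch) with a dummy variable $x$. ∎

**Lemma 2.** *Let $U\supseteq\mathrm{RCA}_0$ prove $\mathrm{Red}_\theta(e)$. Let $L(h,\rho)$ be the negative translation of "$h$ is a legal history starting with $\alpha$, and $\Phi_e(h)$ is total with clock $\rho$". Put $S:\equiv\exists\beta\,\psi_P^N(\alpha,\beta)$. Then $H_0(U)$ proves*
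$$\xi_P^N(\alpha)\to\exists h\,\exists\rho\preceq\theta\ L(h,\rho),\tag{2}$$
$$L(h,\rho)\to S\vee\exists\gamma\Bigl(\xi_Q^N(\gamma)\wedge\forall\beta\bigl(\psi_Q^N(\gamma,\beta)\to\exists h'\exists\rho'\prec\rho\ L(h',\rho')\bigr)\Bigr).\tag{3}$$

*Proof.* By (Neg), $(h\text{ is legal})^N$ implies $(\Phi_e(h)\text{ is total})^N$. Totality is $\Pi^0_2$, so (Ch) supplies the output as a function. We read off its three components and decide the flag by (Dec).

For (2), apply this to the history $(\alpha)$. For (3), apply it to $h$ and, in the query case, also to $h'=h^\frown\beta$. All remaining steps are implications between negative formulas provable in $U$, so they follow from (Neg). ∎

## 3. From reductions to proofs

**Theorem B, right to left.** Apply Lemma 2 with $U=T$ and $\theta=n$. In $H_0(T)$, assume $Q^\sharp$, $\xi_P^N(\alpha)$ and $S\to\Omega$.

We prove $\forall h\,(L(h,m)\to\Omega)$ by external induction on $m\le n$. In the first case of (3), we have $S$ and hence $\Omega$. In the second case, the induction hypothesis gives $\forall\beta(\psi_Q^N(\gamma,\beta)\to\Omega)$, and $Q^\sharp$ gives $\Omega$. Now (2) yields $\Omega$. This proves $P^\sharp$. ∎

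**Theorem A, right to left.** Work in $H_k(T)+Q'$. Since $Q'$ implies $Q^N$, Lemma 2 applies with $U=T+Q$. Assume $\xi_P^N(\alpha)$ and define the level-$0$ formula
$$D(\eta):\equiv S\vee\exists h\,\exists\rho\prec\eta\ L(h,\rho).$$
It is monotone in $\eta$. We have $D(\theta+1)$ by (2), and clearly $D(0)\to S$. By (3) and $Q'$,
$$D(\eta)\to S\vee\exists\rho\prec\eta\ D(\rho).\tag{4}$$
If $k=0$, then $\theta$ is finite, and finitely many applications of (4) give $S$.

Let $k\ge1$. We may assume $k$ is finite. We use an elementary property of Cantor normal forms:

> **(O)** If $\rho\prec\delta+\omega^\eta$, then either $\rho\preceq\delta$, or we can primitive recursively find $\nu\prec\eta$ and $m$ with $\rho\prec\delta+\omega^\nu m$.

Define
$$J_1(\eta):\equiv\forall\delta\,(D(\delta+\omega^\eta)\to D(\delta)),$$
$$J_{j+1}(\eta):\equiv\forall\delta\,\bigl(\forall\rho\prec\delta\,J_j(\rho)\to\forall\rho\prec\delta+\omega^\eta\,J_j(\rho)\bigr).$$
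Then $J_j$ has level $j$. Call $J$ *progressive* if $\forall\nu\prec\eta\,J(\nu)$ implies $J(\eta)$ for all $\eta$.

*$J_1$ is progressive.* Assume $J_1$ holds below $\eta$, and assume $D(\delta+\omega^\eta)$. Apply (4). If $S$ holds, or if $D(\rho)$ holds with $\rho\preceq\delta$, then $D(\delta)$. Otherwise (O) gives $D(\delta+\omega^\nu m)$ with $\nu\prec\eta$. Using $J_1(\nu)$, level-$0$ induction on $i$ proves $D(\delta+\omega^\nu(m\mathbin{\dot-}i))$. Hence $D(\delta)$.

*If $J_j$ is progressive and $j<k$, then $J_{j+1}$ is progressive.* Assume $J_{j+1}$ holds below $\eta$ and $J_j$ holds below $\delta$. Let $\rho\prec\delta+\omega^\eta$. If $\rho\preceq\delta$, progressiveness gives $J_j(\rho)$. Otherwise take $\nu,m$ from (O). Using $J_{j+1}(\nu)$, level-$j$ induction on $i$ shows that $J_j$ holds below $\delta+\omega^\nu i$. Hence $J_j(\rho)$.

Thus $J_k(n)$ is provable for each standard $n$. For $j<k$, taking $\delta=0$ and using progressiveness shows that $J_{j+1}(\eta)$ implies $J_j(\omega^\eta)$. We conclude $D(\lambda_n)\to D(0)$, where $\lambda_n$ results from $n$ by $k$ applications of $\eta\mapsto\omega^\eta$. The $\lambda_n$ are cofinal in $\kappa_k$. Choosing $\lambda_n>\theta$ gives $S$. ∎

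## 4. Extracting finite reductions

Fix a classical theory $U\supseteq\mathrm{RCA}_0$ and a new function constant $a$.

A *condition* $p$ consists of a finite set of variables and a formula $\varphi_p$ with free variables in that set. Terms and formulas *over* $p$ have their free variables in that set. All of these may contain $a$. Write
$$p\vdash A\quad\text{for}\quad U+\xi_P(a)\vdash\varphi_p\to A .$$
Let $p_0$ be the condition with no variables and formula $0=0$. A *morphism* $f:q\to p$ is a substitution of terms over $q$ for the variables of $p$ such that $q\vdash\varphi_p[f]$.

A *step* at $p$ produces finitely many children, by adding variables and conjuncts. There are three *basic* steps.

* **Close.** If $p\vdash\bot$, produce no children.
* **Split.** For a number term $t$ over $p$, produce two children, adding $t=0$ and $t\neq0$ respectively.
* **Search.** If $p\vdash\forall x\exists yB(x,y)$ with $B$ quantifier-free, produce one child. It adds a fresh $\gamma$ and the conjunct "for all $x$, $\gamma(x)$ is the least $y$ with $B(x,y)$".

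We also use two further steps.

* **Query.** If $p\vdash\xi_Q(\tau)$, produce one child, adding a fresh $\beta$ and $\psi_Q(\tau,\beta)$.
* **Jump split.** Produce two children, adding $K_1(t,\tau)$ and $\neg K_1(t,\tau)$ respectively.

A *tree at $p$* is a finite tree of steps with root $p$. Its *leaves* are the nodes at which no step is applied, so closed nodes are not leaves.

A tree at $p$ can be *pulled back* along $f:q\to p$, by substituting $f$ in every step and choosing the new variables fresh. The result is a tree at $q$ of the same shape. Each of its nodes has a morphism, extending $f$, to the corresponding old node.

Call a collection of steps *admissible* if it contains all basic steps, is closed under pullback, and each of its steps is *conservative*: a formula over $p$ that is proved by every child is proved by $p$. Basic steps and jump splits are conservative. Query steps are conservative if $U\vdash Q$.

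Given an admissible collection, define forcing for formulas over $p$, using trees built from that collection:

* For atomic $A$, including $\bot$: $p\Vdash A$ iff $p\vdash A$.
* $p\Vdash A\wedge B$ iff $p$ forces both conjuncts.
* $p\Vdash A\vee B$ iff there is a tree at $p$ each of whose leaves forces $A$ or forces $B$.
* $p\Vdash\exists vA(v)$ iff there is a tree at $p$ each of whose leaves $q$ forces $A(t)$ for some term $t$ over $q$.
* $p\Vdash A\to B$ iff, for all $f:q\to p$, $q\Vdash A[f]$ implies $q\Vdash B[f]$.
* $p\Vdash\forall vA$ iff $q\Vdash A[f,v:=t]$ for all $f:q\to p$ and all terms $t$ over $q$.

**Lemma 3.**

1. *If $p\Vdash A$ and $f:q\to p$, then $q\Vdash A[f]$.*
2. *If $A$ is over $p$ and all leaves of a tree at $p$ force $A$, then $p\Vdash A$.*
3. *For negative $A$, $p\Vdash A$ iff $p\vdash A$.*
4. *Forcing is closed under intuitionistic consequence, and every condition forces $H_0(U)$.*

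*Proof.* Parts 1 and 2 are inductions on $A$. Part 1 uses pullback for $\vee,\exists$ and composition of morphisms for $\to,\forall$. Part 2 uses conservativity for atoms, grafting of trees for $\vee,\exists$, and pullback together with part 1 for $\to,\forall$.

Part 3 is also an induction. Atoms and conjunctions are immediate. For $\to$ and $\forall$, provability implies forcing because morphisms preserve provability. Conversely, if $p\Vdash A\to B$, adjoin $A$ to $p$. The resulting condition forces $A$, hence forces and proves $B$. So $p\vdash A\to B$. For $\forall vA$, adjoin a fresh variable instead.

Parts 1 and 2 are the monotonicity and locality properties of Kripke–Joyal semantics, and give soundness by the usual induction on derivations. Locality handles the elimination rules for $\bot,\vee,\exists$.

It remains to check the axioms of Lemma 1. (Neg) follows from part 3, and (Dec) from a split. If a condition forces the premise of (Ch), then it proves $\forall x\exists yB$ by part 3, and a search step witnesses the conclusion. ∎

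**Lemma 4.** *Let $q$ be a node of a tree at $p$. Let $\bar z$ list $a$, the variables of $p$, and the variables introduced by queries on the path to $q$. For each term over $q$ there is a standard index $d$ such that $q$ proves that $\Phi_d(\bar z)$ computes that term.*

*Proof.* Use induction along the path. Terms are provably computable from their variables. A variable introduced by a search is computed from earlier variables by minimization. Finally, $\mathrm{RCA}_0$ verifies composition of Turing functionals. ∎

Let $W$ be the set of conditions at which there is a tree of basic and query steps such that every leaf $q$ has a term $\tau_q$ with $q\vdash\psi_P(a,\tau_q)$. Neither this definition nor the next lemma assumes $U\vdash Q$.

**Lemma 5.** *If $p_0\in W$, then $U\vdash P\le_nQ$ for some $n$.*

*Proof.* Fix a witnessing tree, with at most $n$ queries on any branch.

On input $(\alpha,\beta_1,\dots,\beta_m)$, the strategy walks down the tree. It interprets $a$ as $\alpha$ and the $j$-th query variable as $\beta_j$, and it evaluates terms by Lemma 4. At a split it follows the correct child. At the $(m+1)$-st query step it outputs that query. At a leaf $q$ it answers $\tau_q$. Its clock is $n\mathbin{\dot-}m$.

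By external induction on $q$, the theory $U$ proves: if the history is legal and the walk reaches $q$, then the variables of $q$ have values satisfying $\varphi_q$. At a search step this uses the side condition of the step. At a query step it uses legality.

Hence, on a legal history, all evaluations converge and no closed node is reached. The side conditions at queries and leaves show that the output is correct. A legal history contains at most $n$ responses, so the clock decreases. ∎

**Theorem A, left to right, for $k=0$.** Take $U=T+Q$, and force with basic and query steps. This collection is admissible.

If $q\Vdash\xi_Q^N(\tau)$, then $q\vdash\xi_Q(\tau)$, and a query step shows that $q\Vdash\exists\beta\,\psi_Q^N(\tau,\beta)$. So $Q'$ is forced, and therefore $P'$ is forced. Since $p_0\Vdash\xi_P^N(a)$, we obtain $p_0\Vdash\exists\beta\,\psi_P^N(a,\beta)$. By Lemma 3(3), this says $p_0\in W$. Apply Lemma 5. ∎

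## 5. Proof of Theorem B

Now take $U=T$. Query steps need not be conservative, so we cannot use them in the forcing relation. Instead, we arrange that $\Omega$ is forced exactly on $W$.

For a condition $p$, let $\pi$ be a function term coding $a$ and all variables of $p$. Let $p^+$ be $p$ with one fresh number variable $x$. Each numeral $d$ gives a morphism $p\to p^+$, namely $x:=d$.

**Lemma 6.** *Let $j\in\{1,2\}$. Consider a tree at $p^+$ built from basic steps and, if $j=2$, jump splits. Suppose some leaves are marked "yes" and prove $K_j(x,\pi)$, while some others are marked "no" and prove $\neg K_j(x,\pi)$. Then, for some numeral $d$, pulling back along $x:=d$ makes every marked leaf inconsistent.*

*Proof.* Consider a split of either kind at a node $r$. By Lemma 4, each outcome is equivalent, provably at $r$, to a $\Sigma^0_j$ formula in $(x,\pi)$. Indeed, the outcomes of a basic split say that a certain computation converges to zero, or to a nonzero value. Both are $\Sigma^0_1$. The outcomes of a jump split are $\Sigma^0_1$ and $\Pi^0_1$, so both are $\Sigma^0_2$.

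Conjoin these formulas along the path to each "no" leaf, and let $F(x,\pi)$ be the disjunction of the results. Then $F$ is $\Sigma^0_j$. Every "no" leaf proves $F(x,\pi)$. Every "yes" leaf proves $\neg F(x,\pi)$, since its path separates from the path to each "no" leaf at some split.

Choose $d$ by (1). After substituting $d$ for $x$, every marked leaf proves both $K_j(d,\pi)$ and its negation. ∎

Pullback and grafting give two closure properties of $W$.

* **(W1)** If $p\in W$ and there is a morphism $q\to p$, then $q\in W$.
* **(W2)** If all leaves of a tree of basic and query steps at $p$ lie in $W$, then $p\in W$.

In particular, inconsistent conditions lie in $W$.

Force with the basic steps together with *jump splits applied only at conditions in $W$*. By (W1), this collection is admissible.

**Lemma 7.** *$p\Vdash\Omega$ iff $p\in W$.*

*Proof.* First, every condition forces $\neg Z_2$. Suppose $p\Vdash Z_2$. Then there is a tree at $p^+$ all of whose leaves decide $K_2(x,\pi)$. Lemma 6 gives a tree at $p$ all of whose leaves are inconsistent. By conservativity, $p\vdash\bot$.

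Next, if $p\in W$, then (W1) makes jump splits available at every $q$ with a morphism to $p$. Hence $p\Vdash Z_1$.

Finally, suppose $p\Vdash Z_1$. Take a tree at $p^+$ whose leaves decide $K_1(x,\pi)$. Cut each branch at its first node in $W$, if there is one. The pruned tree uses only basic steps, and each leaf either lies in $W$ or decides $K_1(x,\pi)$. Mark the leaves outside $W$ and apply Lemma 6. In the resulting tree at $p$, every leaf is inconsistent or lies in $W$ by (W1). So $p\in W$ by (W2). ∎

**Theorem B, left to right.** We first show that $Q^\sharp$ is forced. Suppose $q$ forces $\xi_Q^N(\tau)$ and $\forall\beta(\psi_Q^N(\tau,\beta)\to\Omega)$. Let $r$ be the child of the query step for $\tau$ at $q$. There is an inclusion morphism $r\to q$, and $r\Vdash\psi_Q^N(\tau,\beta)$. Thus $r\Vdash\Omega$, so $r\in W$. By (W2), $q\in W$, and therefore $q\Vdash\Omega$.

If $H_0(T)\vdash Q^\sharp\to P^\sharp$, it follows that $p_0\Vdash P^\sharp$. Every condition that forces some $\psi_P^N(a,\tau)$ lies in $W$. Hence
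$$p_0\Vdash\xi_P^N(a)\wedge\forall\beta(\psi_P^N(a,\beta)\to\Omega).$$
So $p_0\Vdash\Omega$, that is, $p_0\in W$. Lemma 5 gives $T\vdash P\le_nQ$. ∎

## 6. Extracting ordinal clocks

We prove Theorem A from left to right for $k\ge1$. Here $T$ contains full induction. From a derivation of $P'$ in $H_k(T)+Q'$, we extract a program that handles functions only through numerical addresses. We prove its correctness in $T+Q$. Separately, we prove its termination in a fragment of first-order arithmetic, and this supplies the clock.

### 6.1 Programs

Types are built from the number type $\iota$ by $\times,+,\to$. The type $\iota$ has level $0$. Products and sums take the maximum level, and $\ell(\sigma\to\sigma')=\max(\ell\sigma+1,\ell\sigma')$.

Programs are terms of the simply typed $\lambda$-calculus with pairs, sums, numerals, a zero test, recursors at types of level $<k$, and finitely many *commands*. A command takes numbers and returns a number. *Values* are numerals, abstractions, and pairs and injections of values.

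Evaluation is call-by-value, from left to right, with
$$\mathsf{rec}(0,v,w)\leadsto v,\qquad \mathsf{rec}(n+1,v,w)\leadsto(\lambda x.\,w\,n\,x)\ \mathsf{rec}(n,v,w).$$
A closed term that is not a value is uniquely of the form $E[r]$. Here $E$ is an evaluation context, and $r$ is either a pure redex or a command applied to numerals.

A *store* $s$ is a finite sequence of functions. A number represents itself, and an address $n<|s|$ represents $s_n$. There are three kinds of command. In the first two, $\bar n$ represents the parameters.

* $\mathsf{val}_t(\bar n)$ returns the value of the number term $t$.
* $\mathsf{min}_B(\bar n)$, for quantifier-free $B$, may be executed if $\forall x\exists yB$ holds. It appends the least-witness function to the store and returns its address.
* $\mathsf{ask}(n)$ may be executed if $\xi_Q(s_n)$ holds. It appends any $\beta$ with $\psi_Q(s_n,\beta)$ and returns its address.

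We include only the finitely many commands required by the given derivation.

A *run* is a finite sequence of evaluation steps obeying these rules. It is coded by a number together with the final store, so runs are definable in our language. A run is *complete* if it ends in a value.

For a property $C(v,s')$, write $(t,s)\Downarrow C$ if both of the following hold:

* every run from $(t,s)$ extends to a complete run;
* every complete run from $(t,s)$ ends in some $(v,s')$ satisfying $C$.

This relation is unchanged by a pure evaluation step. It also satisfies:

> **(Seq)** If $(t,s)\Downarrow C$, and $(E[v],s')\Downarrow C'$ whenever $s'\sqsupseteq s$ and $C(v,s')$, then $(E[t],s)\Downarrow C'$.

Indeed, a run of $E[t]$ is either a run of $t$ inside $E$, or a complete run of $t$ followed by a run of some $E[v]$.

### 6.2 Correctness

For each negative formula $M(\bar v)$, introduce a predicate symbol $[M]$ and the axiom $[M](\bar v)\leftrightarrow M(\bar v)$. In each induction formula, replace the maximal negative subformulas by these atoms. This gives an equivalent axiomatization.

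Assign a type $|A|$ to each formula. Atoms have type $\iota$. The connectives $\wedge,\vee,\to$ become $\times,+,\to$. For both sorts of variable, put
$$|\exists vA|=\iota\times|A|,\qquad|\forall vA|=\iota\to|A|.$$
By the definition of levels, each rewritten induction formula has a type of level $<k$.

For closed values $v$ of type $|A|$, define a formula $v\mathrel{\mathbf r_s}A$ of the original language. Below, $\Downarrow A$ refers to the property of realizing $A$.

* A value realizes an atom iff that atom is true, where $[M]$ is read as $M$.
* Pairs realize conjunctions componentwise. An injection realizes a disjunction iff its argument realizes the indicated disjunct.
* $\langle n,v\rangle\mathrel{\mathbf r_s}\exists zA(z)$ iff $n$ represents some $z$ in $s$ and $v\mathrel{\mathbf r_s}A(z)$.
* $v\mathrel{\mathbf r_s}(A\to B)$ iff $(vw,s')\Downarrow B$ whenever $s'\sqsupseteq s$ and $w\mathrel{\mathbf r_{s'}}A$.
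* $v\mathrel{\mathbf r_s}\forall zA(z)$ iff $(vn,s')\Downarrow A(z)$ whenever $s'\sqsupseteq s$ and $n$ represents $z$ in $s'$.

Realizers remain realizers when the store is extended.

**Lemma 8.** *For each negative $M$ there is a closed value $d_M$ such that $T$ proves: if $M$ has a realizer at $s$ then $M$ holds, and if $M$ holds then $d_M\mathrel{\mathbf r_s}M$.*

*Proof.* Use $0$ for atoms and pairs for conjunctions. Use $\lambda x.d_M$ for both $M_0\to M$ and $\forall zM$. Prove the two assertions simultaneously by induction.

The second assertion is immediate from the induction hypotheses. For the first, suppose $v$ realizes $M_0\to M$ and $M_0$ holds. Then $(v\,d_{M_0},s)\Downarrow M$. So a complete run exists, its value realizes $M$, and $M$ holds. For a universal quantifier, argue in the same way with a representative of an arbitrary object. If the object is a function, first append it to the store. ∎

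**Lemma 9.** *There is a closed program $t$ such that*
$$T+Q\vdash\ \xi_P(\alpha)\to(t,(\alpha))\Downarrow\exists\beta\,\psi_P^N(\alpha,\beta).$$

*Proof.* Use induction on a natural deduction derivation. To a derivation of $A$ we assign a term with the following property, provable in $T+Q$. After substituting representatives of the free variables and realizers of the assumptions at a store $s$, the term satisfies $\Downarrow A$ at $s$.

The introduction rules are interpreted by pairing, injection and abstraction. The elimination rules are interpreted by projection, case distinction and application. Each case follows from the corresponding realizability clause, persistence and (Seq). For $\bot$-elimination any term of the right type works, since $\Downarrow\bot$ is impossible.

For $\forall$-elimination and $\exists$-introduction, first compute a representative of the instantiating term. Use $\mathsf{val}$ for a number term, and $\mathsf{min}_{y=\tau(x)}$ for a function term $\tau$.

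We check the axioms, omitting abstractions over parameters. Here $d$ denotes the appropriate value from Lemma 8.

* (Neg) and the axioms for the atoms $[M]$ are realized by Lemma 8.
* (Dec) is realized using the zero test.
* (Ch) is realized by $\lambda z.\langle\mathsf{min}_B(\bar n),d\rangle$. By Lemma 8, a realizer of the premise guarantees that the command can be executed.
* $Q'$ is realized by $\lambda n\lambda z.\langle\mathsf{ask}(n),d\rangle$. Lemma 8 gives $\xi_Q(s_n)$. The axiom $Q$ guarantees that a response exists, so that a complete run exists.
* For (Ind), let $v$ realize $A(0)$ and let $w$ realize $\forall x(A(x)\to A(x+1))$ at $s$. Induction in $T$, using (Seq), gives $(\mathsf{rec}(n,v,w),s)\Downarrow A(n)$ for all $n$. This recursor has level $<k$.

We obtain a program for $P'$. Apply it to the address $0$ and to $d_{\xi_P^N}$. ∎

Now define a strategy. On $h=(\alpha,\beta_1,\dots,\beta_m)$, simulate $t$ from the store $(\alpha)$, using $\beta_j$ at the $j$-th $\mathsf{ask}$. Keep store entries as indices relative to $h$, so that $\mathsf{min}_B$ only creates an index. On reaching a value $\langle n,v\rangle$, answer $s_n$. On reaching an $(m+1)$-st call $\mathsf{ask}(n)$, output the query $s_n$.

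In $T+Q$ we show, by induction on $m$, that for legal $h$ there is a run with exactly the responses $\beta_1,\dots,\beta_m$ that ends at a value or just before an $\mathsf{ask}$. For $m=0$, start with the empty run. For $m>0$, take the preceding run and execute its pending $\mathsf{ask}$ with $\beta_m$. This is permitted, because that run is extendible and $h$ is legal. In either case, extend to a complete run by Lemma 9, and cut before the next $\mathsf{ask}$ if there is one.

All other steps are deterministic. Induction along the run therefore shows that the simulation follows it and that its indices compute the store entries. So the output is total. A query is an instance of $Q$ because the run is extendible. An answer is correct by Lemmas 8 and 9.

It remains to supply the clock.

### 6.3 Termination

Now ignore stores and the meanings of commands. Given $f:\mathbb N\to\mathbb N$, the *$f$-evaluation from position $i$* lets successive commands return $f(i),f(i+1),\dots$.

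Let $\mathrm{I}\Sigma_k(f)$ be first-order arithmetic with a free function symbol $f$ and $\Sigma_k(f)$ induction. For $k=\infty$ this is $\mathrm{PA}(f)$.

**Lemma 10.** *$\mathrm I\Sigma_k(f)$ proves that the $f$-evaluation of $t$ from position $0$ reaches a value.*

*Proof.* We use Tait's computability method. Define $C_\sigma$ on closed values of type $\sigma$, and $R_\sigma$ on closed terms of that type, as follows.

* $C_\iota$ always holds. At products and sums, $C$ is defined componentwise.
* $C_{\sigma\to\sigma'}(v)$ is $\forall w\forall i\,(C_\sigma(w)\to R_{\sigma'}(vw,i))$.
* $R_\sigma(r,i)$ says that the $f$-evaluation of $r$ from $i$ reaches a value, and that every value so reached satisfies $C_\sigma$.

At level $0$, $C_\sigma$ is trivial and $R_\sigma$ is $\Sigma_1(f)$. At level $l\ge1$, both are $\Pi_{l+1}(f)$, by induction on the type. Thus $\mathrm I\Sigma_k(f)$ has induction for $R_\sigma$ whenever $\ell\sigma<k$.

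By external induction on subterms $r(\bar x)$ of $t$, we prove
$$C(\bar v)\to\forall i\,R(r(\bar v),i).$$
Abstractions are handled by the induction hypothesis. A command returns a numeral. Apart from recursion, the other cases follow by concatenating evaluations.

For a recursor, first evaluate its arguments. Then fix the resulting $v,w$ and the position $i$, and prove $R_\sigma(\mathsf{rec}(n,v,w),i)$ by induction on $n$. The reduction rule evaluates $\mathsf{rec}(n,v,w)$ first, at the same position $i$. So the induction hypothesis and $C(w)$ give the successor case. This induction is available because $\ell\sigma<k$. ∎

We use the relativized ordinal analysis of arithmetic in the following form. Avigad [2] obtains it with elementary functions and a weaker verifying theory.

**Fact.** *Let $1\le k\le\infty$. Suppose $\mathrm I\Sigma_k(f)\vdash\exists y\,A(y,f)$, where $A$ is $\Sigma_1(f)$. Then there are $\lambda<\kappa_k$, an initial state $q_0$, and primitive recursive functions* query, next, norm *and* result, *with all norms $\prec\lambda$, such that $\mathrm{PA}(f)$ proves the following. Put*
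$$q_{i+1}=\mathrm{next}\bigl(q_i,f(\mathrm{query}(q_i))\bigr),$$
*and halt at the first $q_{i+1}$ whose norm is not below that of $q_i$. If the algorithm halts there, then $A(\mathrm{result}(q_{i+1}),f)$.*

Apply this to the formula $A(y,f)$ saying that the $f$-evaluation of $t$ from position $0$ reaches a value after exactly $y$ commands.

For a finite sequence $u$, run this algorithm with $u$ in place of $f$. Either it halts with a result $y$, or it *waits* at a state $q$ with $\mathrm{query}(q)\ge|u|$. PA proves that one of these happens, by transfinite induction up to $\lambda$. Define
$$o(u)=\begin{cases}y\mathbin{\dot-}|u|&\text{if it halts with result }y,\\[2pt] \omega\cdot(1+\mathrm{norm}(q))+(\mathrm{query}(q)-|u|)&\text{if it waits at }q.\end{cases}$$

Call $u$ *reachable* if the evaluation of $t$ with responses $u$ uses all of $u$. PA proves that $o(u')\prec o(u)$ whenever $u'$ is reachable and properly extends $u$:

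* Suppose the algorithm halts on $u$ with result $y$. It does the same on $u'$. The Fact, applied to $u'$ followed by zeros, gives $y\ge|u'|$. So $o$ decreases.
* Suppose it waits on $u$. On $u'$, it waits at the same stage, or waits at a state of smaller norm, or halts. In each case $o$ decreases.

For a legal history $h$, let $u(h)$ list the numbers returned by all commands in the simulation of §6.2. This sequence is reachable and computable from $h$. It is properly extended whenever $h$ is legally extended. Hence $o(u(h))$ is a valid clock, provably in $T+Q$. It is bounded by
$$\theta=\omega\cdot(1+\lambda)<\kappa_k .$$
This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

**Lemma 11.** *If $\mathrm{MIN}_\lambda\le_\theta\mathrm{LPO}$ holds in the standard model, then $\lambda\le2^{\theta+1}$.*

*Proof.* Run the strategy on an instance $\alpha$. Respond to a query with the constant function $0$ if the query is identically zero, and with the constant function $1$ otherwise. The play is finite. Let $c_0>c_1>\cdots$ be the clocks of its queries, and put
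$$w(\alpha)=\sum_{i:\ \text{response }i\text{ is }0}2^{c_i},$$
summing in order of increasing $i$. A finite sum of powers of $2$ with strictly decreasing exponents below $c$ is less than $2^c$. In particular, $w(\alpha)<2^{\theta+1}$.

We prove $w(\alpha)\ge\min\alpha$ by induction on $\min\alpha$. Let $\beta$ be the answer on $\alpha$. Choose $N>\beta(0)$ so that $\alpha{\restriction}N$, together with the given responses, determines all flags and clocks of the play, a nonzero entry of each nonzero query, and $\beta(0)$.

For $\rho<\min\alpha$, let $\alpha'$ agree with $\alpha$ below $N$ and equal $\rho$ from $N$ on. The play on $\alpha'$ must receive a different response at some point. Otherwise it would return the same index $\beta(0)$, which is wrong for $\alpha'$.

At the first difference, say query $i$, the clocks $c_0,\dots,c_i$ are unchanged, and the response changes from $0$ to $1$. Thus the summand $2^{c_i}$ disappears, and all later summands of $w(\alpha')$ together are less than $2^{c_i}$. By the induction hypothesis,
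$$w(\alpha)>w(\alpha')\ge\rho .$$
This proves the claim. Applying it to constant instances gives $\lambda\le2^{\theta+1}$. ∎

If $H_k(T)\vdash\mathrm{LPO}\to\mathrm{MIN}_\lambda$ and $T$ is true, then Theorem A and Lemma 11 give $\lambda\le2^{\theta+1}<2^{\kappa_k}$.

Conversely, let $\lambda<2^{\kappa_k}$. By Theorem A, it suffices to give a provable reduction with clock below $\kappa_k$.

If $k=0$, then $\lambda$ is finite. Ask for each $i<\lambda$ whether $i$ occurs in $\alpha$, and then search for the least value that does.

If $k\ge1$, choose $\mu<\kappa_k$ with $\lambda\le\omega^\mu$. Maintain a triple $(\delta,\nu,j)$, initially $(0,\mu,0)$. The invariant is that every value of $\alpha$ is $\succeq\delta$ and some value is $\prec\delta+\omega^\nu(j+1)$.

* If $j>0$, ask LPO whether some value is $\prec\delta+\omega^\nu j$. If so, pass to $(\delta,\nu,j-1)$. If not, pass to $(\delta+\omega^\nu j,\nu,0)$.
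* If $j=0$ and $\nu\ne0$, search for a value $\rho\prec\delta+\omega^\nu$. By (O), find $\nu'\prec\nu$ and $j'$ with $\rho\prec\delta+\omega^{\nu'}(j'+1)$. Pass to $(\delta,\nu',j')$.
* If $j=\nu=0$, search for an occurrence of $\delta$ and return its index.

Every transition preserves the invariant and decreases $\omega\cdot\nu+j$, which serves as the clock. RCA proves the required transfinite induction, so it proves $\mathrm{MIN}_\lambda\le_{\omega\cdot\mu}\mathrm{LPO}$. Since $\omega\cdot\mu<\kappa_k$, the equivalence follows.

Finally, let $\kappa<\kappa_k$ and put $\lambda=2^{\kappa+1}+1$. Then $H_k(T)$ proves $\mathrm{LPO}\to\mathrm{MIN}_\lambda$. By Lemma 11, no reduction has a clock bounded by $\kappa$. So $\kappa_k$ is optimal. ∎
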